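# A short proof of the Osgood criterion for the multiplicative stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph and Ovhal proved that Osgood's condition characterizes blowup for the stochastic heat equation with unbounded multiplicative noise. We give a short proof that compares the solution with a single solution of an ODE. One weighted maximal inequality controls the noise during the whole life of that ODE solution. It gives both directions of the criterion, and it gives blowup on the interval and on the line by the same argument. The method also extends their instantaneous everywhere blowup to all Osgood drifts and all positive Lipschitz noise coefficients.

## 1. Introduction

Let $\dot W$ be space-time white noise. Consider

$$\partial_t u=\tfrac12\partial_x^2u+b(u)+\sigma(u)\dot W \tag{1}$$

on $D=(0,1)$ with Dirichlet conditions, or on $D=\mathbb R$. We assume throughout that:

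- $b$ and $\sigma$ are locally Lipschitz, $b$ is nonnegative and nondecreasing, and $\sigma(0)=0$;
- $u_0$ is nonnegative, bounded and continuous;
- $\sigma$ is globally Lipschitz if $D=\mathbb R$.

Solutions are nonnegative, so we take all coefficients to be constant on $(-\infty,0]$.

On $(0,1)$ there is a unique local solution up to the blowup time $\tau_\infty=\sup_L\tau_L$, where $\tau_L=\inf\{t:\sup_x u_t(x)\ge L\}$.

On either domain, let $u^J$ solve (1) with drift $b(\cdot\wedge J)$. The increasing limit $u=\lim_J u^J$ is the *minimal solution* [FKN, JO]. It is defined for all times, and on $(0,1)$ it equals the local solution before $\tau_\infty$. If $u^J$ itself explodes, we give it the value $\infty$ from then on. This never happens under the assumptions of [JO] (see §7).

Osgood's condition is

$$\int^\infty\frac{dz}{b(z)}<\infty. \tag{O}$$

It implies $b(z)/z\to\infty$, because $z/(2b(z))\le\int_{z/2}^z dy/b(y)$.

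### Previous results

For additive noise on an interval, (O) is sufficient for blowup [BG] and also necessary [FN]. On the line, with $\sigma$ bounded away from $0$ and $\infty$, it forces instantaneous everywhere blowup [FKN]. Salins [Sa] proved global existence for superlinear $\sigma$ when (O) fails, by estimating successive tripling times.

For general Osgood drifts and unbounded $\sigma$, the best blowup results I know are those of Joseph and Ovhal [JO]. Their hypotheses are recalled in §7. Their main theorem (Theorem 1.1) concerns $D=(0,1)$ and says the following. If (O) fails, the solution is global. If (O) holds, $u_0\not\equiv0$, and $\inf_{z\ge\mu}\sigma(z)>0$ for all $\mu>0$, then

$$\mathbb P\Big(\sup_{t\le\delta}\ \sup_{x\in[a,1-a]}u_t(x)=\infty\Big)>0\qquad(\delta>0,\ 0<a<\tfrac12). \tag{2}$$

Their Theorem 1.2 gives the analogue of (2) on $\mathbb R$, and almost sure instantaneous blowup somewhere when $u_0\equiv1$.

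Their Theorem 1.3 treats $\sigma(z)=z$ and $b(z)=z\log^{1+\theta}(1+z)$ with $\theta>3$. It gives instantaneous everywhere blowup on $\mathbb R$ from $u_0\equiv1$. On $(0,1)$ it gives, with positive probability, blowup of the mass

$$M_t=\int_0^1\sin(\pi x)u_t(x)\,dx .$$

Salins and Zhang [SZ] proved blowup for power-law coefficients on the circle.

### The theorem

For $c>0$, say that $(H_c)$ holds if there are $q>4$ and $K<\infty$ such that

$$|\sigma(z)|^q\le Kz^{q-1}\big(z+b(cz)\big)\quad\text{for all large }z. \tag{$H_c$}$$

We have $\sigma(z)=O(z)$ on bounded sets. So, after enlarging $K$, the inequality holds for all $z\ge0$, even with $b-b(0)$ in place of $b$. We always choose $K$ in this way. A globally Lipschitz $\sigma$ satisfies every $(H_c)$.

**Theorem 1.**

**(a)** Let $D=(0,1)$ and assume $(H_1)$. If (O) fails, then $\tau_\infty=\infty$ almost surely.

**(b)** Let $D=(0,1)$ or $\mathbb R$. Assume (O), $(H_{1/32})$, $\sigma>0$ on $(0,\infty)$, and $u_0\not\equiv0$. For every compact interval $Q\subset D$ and every sufficiently small $T>0$,

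$$\mathbb P\Big(\lim_{t\uparrow T}\ \inf_{x\in Q}u_t(x)=\infty\Big)>0.$$

If $D=(0,1)$, then $\tau_\infty\le T$ on this event.

**(c)** In (b), let $D=\mathbb R$ and $\inf u_0>0$. Then almost surely $u_t(x)=\infty$ for all $t>0$ and $x\in\mathbb R$.

**(d)** Let $D=(0,1)$, and assume $(H_1)$ and $b(z)=o(z^2)$. Then $\sup_{t<\tau_\infty}M_t=\infty$ almost surely on $\{\tau_\infty<\infty\}$.

Parts (a) and (b), proved in §§2–5, contain the main theorem of [JO]. With the complements (c) and (d), they contain Theorems 1.1–1.3 of [JO]. We check this in §7.

**The meaning of (2).** The supremum in (2) includes times after $\tau_\infty$, where [JO] do not define the solution on the interval. If one sets $u=\infty$ from $\tau_\infty$ on, then (2) says $\mathbb P(\tau_\infty\le\delta)>0$. If one uses the minimal solution, as [JO] do on the line, then (2) is a stronger statement. Part (b) proves both versions. I do not claim that the *first* singularity lies in $[a,1-a]$. The argument of [JO] does not show this either: their lower bounds hold only until $\tau_\infty$, and they note that blowup may occur at some point before those bounds diverge.

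### What is new

The main contribution is the proof. The argument of [JO] uses:

- a passage through the levels $2^n$, with a restart at each level;
- an exponential tail bound for the noise at each level;
- a support theorem for SPDEs, to reach the first level;
- a comparison between different boundary conditions, proved by lattice approximation and operator splitting.

We use none of these. Our starting point is that if $h'\approx b(h)$, then $(H_c)$ reads $|\sigma(h)|^q\lesssim(h^q)'$. This integrates to exactly the bound that keeps the noise below a small multiple of $h$ at all times at once.

Some statements also improve on [JO]. Part (b) has an infimum in place of their supremum, under weaker hypotheses. Parts (c) and (d) remove the restrictions $\sigma(z)=z$ and $\theta>3$. Statement (a) is known [Sa], and only its proof is new.

Several ideas are borrowed. Pathwise comparison with an ODE is used for additive noise in [FN]. Spreading positivity over growing intervals goes back to Mueller [Mu]. A constant shift of the noise is used in [JO] through the support theorem. Spatial ergodicity is used in [FKN]. Controlling the supremum by the mass is an idea of Mueller, used also in [SZ].

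### Standard tools

We use basic stochastic integration, the Cameron–Martin–Girsanov theorem, and the following classical facts. They concern $\partial_tw=\frac12\partial_x^2w+f(t,x,w)+\varsigma(t,w)\dot W$ with bounded continuous initial data. The coefficients are continuous, Lipschitz in $w$ and bounded at $w=0$, uniformly in $x$ and locally uniformly in $t$.

*Well-posedness* [Wa, Sh]. There is a unique continuous mild solution. Two solutions with the same initial datum agree as long as their coefficients agree along one of them.

*Comparison* ([DP] on the interval, [Sh] on the line). For two equations on the same domain with the same $\varsigma$ and $W$, ordered drifts and ordered initial data give ordered solutions. This may be applied from any deterministic starting time. On $(0,1)$ it extends by localization to locally Lipschitz coefficients, up to explosion.

## 2. A weighted maximal inequality

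Let $G_t(x,y)$ be the heat kernel of $D$ and $P_t$ its semigroup. The kernel is symmetric, has mass at most one, and satisfies $0\le G_t\le t^{-1/2}$. Write $|\cdot|_p$ for the norm of $L^p(D)$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega\times D)$.

Given $q>4$, fix $\alpha$ and $p$ with

$$0<\alpha<\frac14-\frac1q,\qquad p>\frac3{2\alpha}.$$

**Lemma 2.** Let $T\le T_0$, and let $h:[0,T)\to(0,\infty)$ be deterministic, continuous and nondecreasing, possibly unbounded. Let $\varphi$ be predictable and bounded on $\Omega\times[0,t]\times D$ for each $t<T$. Suppose that

$$\int_0^t\|\varphi_s\|_p^q\,ds\le\varepsilon\,h(t)^q\qquad(t<T). \tag{3}$$

Then the stochastic convolution $N_t(x)=\int_0^t\!\int_D G_{t-s}(x,y)\varphi_s(y)\,W(dy\,ds)$ satisfies

$$\mathbb P\Big(\sup_{t<T}\frac{|N_t|_\infty}{h(t)}\ge\frac1{16}\Big)\le CT\varepsilon^{p/q},\qquad C=C(q,T_0).$$

*Proof.* We use the factorization method of [DKZ]. By stochastic Fubini,

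$$N_t=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}P_{t-s}Y_s\,ds,$$

where

$$Y_s(x)=\int_0^s\!\!\int_D(s-r)^{-\alpha}G_{s-r}(x,y)\varphi_r(y)\,W(dy\,dr).$$

Apply Burkholder's and Minkowski's inequalities. Since $G_t^2\le t^{-1/2}G_t$ and $P_t$ is a contraction on $L^{p/2}(D)$,

$$\|Y_s\|_p^2\le C\int_0^s(s-r)^{-2\alpha-1/2}\|\varphi_r\|_p^2\,dr\le C\varepsilon^{2/q}h(s)^2 .$$

The last step uses Hölder's inequality, (3), and $(2\alpha+\frac12)\frac q{q-2}<1$.

Jensen's inequality gives $|P_tf|_\infty\le t^{-1/(2p)}|f|_p$. Since $h(s)\le h(t)$ for $s\le t$,

$$\frac{|N_t|_\infty}{h(t)}\le\int_0^t(t-s)^{\alpha-1-\frac1{2p}}\,\frac{|Y_s|_p}{h(s)}\,ds\le C\Big(\int_0^T\frac{|Y_s|_p^p}{h(s)^p}\,ds\Big)^{1/p}.$$

The last step uses Hölder's inequality and $\alpha>\frac3{2p}$. The right side does not depend on $t$, and its $p$-th moment is at most $CT\varepsilon^{p/q}$. Markov's inequality finishes the proof. ∎

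## 3. Global existence: proof of (a)

First, $\int^\infty dz/(z+b(z))=\infty$. This is clear if $b(z)\ge z$ for all large $z$. Otherwise $b(y)\le y$ for arbitrarily large $y$, and each such interval $[y/2,y]$ contributes at least $1/4$.

Hence, for every $A\ge1$, the solution of

$$h'=A\big(2h+b(2h)\big),\qquad h(0)=1+|u_0|_\infty,$$

is finite for all time. Fix $T$. Let $\rho=T\wedge\inf\{t:|u_t|_\infty\ge2h(t)\}$ and $\varphi_t=\sigma(u_t)\mathbf 1_{t\le\rho}$. By $(H_1)$,

$$|\varphi|^q\le K(2h)^{q-1}h'/A,$$

so (3) holds with $\varepsilon=2^qK/A$. For $t\le\rho$, the mild equation gives

$$0\le u_t\le|u_0|_\infty+\int_0^tb(2h(s))\,ds+N_t\le h(t)+N_t .$$

If $\tau_\infty<T$, then $\rho<T$, and therefore $|N_\rho|_\infty\ge h(\rho)$. Lemma 2 gives

$$\mathbb P(\tau_\infty<T)\le CT(2^qK/A)^{p/q}.$$

Let $A\to\infty$, and then $T\to\infty$. ∎

## 4. A lower barrier

In this section we assume (O) and $\sigma\ge0$. Let $I\subset Q\subset D$ be compact intervals of positive length. Fix a continuous function $\chi$, compactly supported in $D$, with $\mathbf 1_Q\le\chi\le1$.

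For $\Lambda\ge0$, let $\tilde u=\lim_J\tilde u^J$ be the minimal solution driven by $\dot W+\Lambda\chi$. Thus $\tilde u^J$ has drift $b(z\wedge J)+\Lambda\chi(x)\sigma(z)$.

**Proposition 3.** For each $t_0>0$ there is $\lambda_0=\lambda_0(I,Q,t_0)\ge1$ with the following property. Let $t_0<T\le T_0$. Suppose that $h\in C^1[0,T)$ is positive and that, for all $t<T$:

- (i) $h(0)\le\min_Iu_0$ and $h'(t)\ge\lambda_0h(t)$;
- (ii) $b(z)+\Lambda\sigma(z)\ge h'(t)$ for $z\ge h(t)/16$;
- (iii) $\sigma(z)^q\le\varepsilon z^{q-1}h'(t)$ for $0\le z\le2h(t)$.

Then

$$\mathbb P\big(\tilde u_t\ge h(t)/16\text{ on }Q\text{ for all }t\in[t_0,T)\big)\ge1-C_*T\varepsilon^{p/q},$$

where $C_*$ depends only on $q$, $\chi$ and $T_0$.

*Proof.* We cap the drift at $h'$. The capped solution stays small enough for Lemma 2 to control its noise. It then stays large enough to receive the full drift $h'$ on a growing interval.

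**Step 1: the intervals.** Put $V=|Q|/t_0$ and $I_t=\{x\in Q:\operatorname{dist}(x,I)\le Vt\}$. Then $I_0=I$, and $I_t=Q$ for $t\ge t_0$.

Let $x\in I_t$, $0\le s<t$ and $\theta=t-s$. The interval $I_s$ has length at least $|I|$, and its distance from $x$ is at most $V\theta$. So, for a standard Brownian motion $B$,

$$P_\theta\mathbf 1_{I_s}(x)\ge\mathbb P\big(V\theta\le B_\theta\le|I|\big)-\mathbb P\Big(\max_{[0,\theta]}|B|\ge\operatorname{dist}(Q,\partial D)\Big).$$

The last term is zero if $D=\mathbb R$. The right side tends to $1/2$ as $\theta\downarrow0$. Hence there is $r\in(0,1]$ such that

$$P_{t-s}\mathbf 1_{I_s}(x)\ge\tfrac14\qquad(x\in I_t,\ 0\le t-s\le r). \tag{4}$$

Set $\lambda_0=1/r$. By (i), $h(t-r)\le h(t)/2$ for $r\le t<T$.

**Step 2: the capped equation.** On $[0,T)$, let $w$ solve

$$\partial_tw=\tfrac12\partial_x^2w+g+\sigma(w\wedge2h)\dot W,\qquad g=\chi\min\{h',\,b(w)+\Lambda\sigma(w)\},$$

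with $w_0=\chi\min\{u_0,h(0)\}$. By (ii), the coefficients are Lipschitz in $w$, locally uniformly in $t<T$. Comparison with zero gives $w\ge0$.

Let $N$ be the stochastic convolution of $\varphi=\sigma(w\wedge2h)$, so that

$$w_t=P_tw_0+\int_0^tP_{t-s}g_s\,ds+N_t. \tag{5}$$

We have $w_0\le h(0)\chi$, $0\le g_s\le h'(s)\chi$ and $\mathbb EN_t(x)=0$. Therefore

$$w_t\le h(t)+N_t,\qquad\mathbb E\int_Dw_t\,dx\le|\chi|_1\,h(t). \tag{6}$$

Put $m=p(q-1)/q\ge1$. By (iii) and (6),

$$\|\varphi_t\|_p^p\le(\varepsilon h')^{p/q}\,\mathbb E\int_D(w_t\wedge2h)^m\,dx\le(\varepsilon h')^{p/q}(2h)^{m-1}|\chi|_1\,h .$$

Thus $\|\varphi_t\|_p^q\le C\varepsilon h^{q-1}h'$, and integration gives (3) with $C\varepsilon$ in place of $\varepsilon$. By Lemma 2, the event

$$E=\Big\{\sup_{t<T}|N_t|_\infty/h(t)<1/16\Big\}$$

has probability at least $1-C_*T\varepsilon^{p/q}$.

**Step 3: on $E$, $w_t>h(t)/16$ on $I_t$ for all $t<T$.** Otherwise, by continuity, there is a first time $t$ at which $w_t(x)\le h(t)/16$ for some $x\in I_t$. For $s<t$, (ii) gives $g_s\ge h'(s)\mathbf 1_{I_s}$. Also $w_0\ge h(0)\mathbf 1_I$. So by (5),

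$$w_t(x)-N_t(x)\ge h(0)P_t\mathbf 1_I(x)+\int_0^th'(s)P_{t-s}\mathbf 1_{I_s}(x)\,ds .$$

By (4), the right side is at least $h(t)/4$ if $t\le r$. If $t>r$, it is at least $\frac14(h(t)-h(t-r))\ge h(t)/8$. In both cases $w_t(x)>h(t)/8-h(t)/16=h(t)/16$, a contradiction.

**Step 4: on $E$, $w\le\tilde u$.** On $E$, (6) gives $w<2h$. So there $w$ coincides with the solution of the same equation with noise coefficient $\sigma(w)$.

Given $t<T$, choose $J$ with $b(J)\ge\max_{[0,t]}h'$. On $[0,t]$, for all $z$,

$$\chi\min\{h',\,b(z)+\Lambda\sigma(z)\}\le b(z\wedge J)+\Lambda\chi\sigma(z).$$

Since $w_0\le u_0$, comparison gives $w\le\tilde u^J\le\tilde u$ up to time $t$. Together with Step 3, this proves the proposition. ∎

## 5. Blowup: proof of (b)

Enlarge $Q$ so that it contains a compact interval $I$ of positive length with $\mu=\min_Iu_0>0$. Fix $\chi$, and put $T_0=1$ and $\varepsilon=2K$. Let $T\le1$ be so small that

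$$C_*T\varepsilon^{p/q}<1. \tag{7}$$

None of the remaining choices affects $C_*$. Put $t_0=T/2$ and $\beta=b-b(0)$. For $\lambda\ge\lambda_0$, let

$$F(y)=\lambda y+\tfrac12\beta(y/16).$$

The integral of $1/F$ converges at infinity by (O). It diverges at zero because $F(y)=O(y)$ there. So the formula

$$\int_{h(t)}^\infty\frac{dy}{F(y)}=T-t$$

defines a positive solution of $h'=F(h)$ on $[0,T)$, and $h(t)\to\infty$ as $t\uparrow T$. We check the hypotheses of Proposition 3.

(i) By dominated convergence, $\int_\mu^\infty dy/F(y)\to0$ as $\lambda\to\infty$. Fix $\lambda\ge\lambda_0$ so large that this integral is at most $T$. Then $h(0)\le\mu$ and $h'\ge\lambda_0h$.

(ii) Since $b(z)/z\to\infty$, we have $F(16z)=16\lambda z+\frac12\beta(z)\le b(z)$ for large $z$. On compact subsets of $(0,\infty)$, $\sigma$ has a positive minimum. We can therefore fix $\Lambda$ such that

$$F(16z)\le b(z)+\Lambda\sigma(z)\qquad\text{for all }z\ge h(0)/16 .$$

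If $z\ge h(t)/16$, then $h'(t)=F(h(t))\le F(16z)$, which gives (ii).

(iii) If $z\le2h$, then $z+\beta(z/32)\le2h+\beta(h/16)\le2h'$. So $(H_{1/32})$ gives (iii) with $\varepsilon=2K$.

By Proposition 3 and (7), with positive probability $\inf_Q\tilde u_t\to\infty$ as $t\uparrow T$. The shift $\Lambda\chi$ belongs to $L^2([0,T]\times D)$. By the Cameron–Martin–Girsanov theorem, $\tilde u$ and $u$ therefore have equivalent laws on $[0,T]$. This proves (b). ∎

The Osgood criterion is now proved.

## 6. The two complements

### Proof of (c)

By comparison we may assume that $u_0$ is a positive constant. Fix $\delta,\gamma\in(0,\frac12)$.

*Blowup somewhere.* By (b) there is $T_1\le\delta$ such that the events

$$E_k=\Big\{\lim_{t\uparrow T_1}\ \inf_{[k,k+1]}u_t=\infty\Big\},\qquad k\in\mathbb Z,$$

which are translates of one another, have positive probability. The restrictions of $W$ to the unit strips are i.i.d., so the unit shift is ergodic. Hence $\mathbb P(\bigcup_kE_k)=1$.

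*Blowup everywhere.* Choose an integer $R\ge1/\delta$ with $\mathbb P(\bigcup_{-R\le k<R}E_k)>1-\gamma$, and let $Q=[-R,R]$. Let $I^k$ be the middle third of $[k,k+1]$. Choose continuous functions $\psi_k$ with $\mathbf 1_{I^k}\le\psi_k\le\mathbf 1_{[k,k+1]}$.

For $-R\le k<R$, apply Proposition 3 to the initial datum $L\psi_k$, with

$$I=I^k,\qquad t_0=\delta,\qquad T=T_0=1/\delta,\qquad\Lambda=0,\qquad h(t)=Le^{\lambda t}.$$

Condition (iii) holds with $\varepsilon=2\operatorname{Lip}(\sigma)^q/\lambda$. Fix $\lambda$ so large that (i) holds for all these $k$ and $C_*T\varepsilon^{p/q}\le\gamma$. Condition (ii) holds for all large $L$, because $b(z)\ge16\lambda z$ for large $z$. So, with probability at least $1-\gamma$, the minimal solution started from $L\psi_k$ is at least $L/16$ on $[\delta,1/\delta)\times Q$.

Fix such an $L$. The functions $u^J_s$ are continuous and increase to $u_s$. By compactness and the choice of $R$, there are deterministic $s<T_1$ and $J$ such that, with probability at least $1-\gamma$, we have $u_s^J\ge L\psi_k$ for some $-R\le k<R$. The same inequality then holds for every larger $J$.

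The least such $k$ depends only on the noise before time $s$, and the later noise is independent of it. Comparison from time $s$ gives

$$\mathbb P\big(u\ge L/16\text{ on }[2\delta,1/\delta)\times[-1/\delta,1/\delta]\big)\ge1-2\gamma .$$

Let $L\to\infty$, then $\gamma\to0$, then $\delta\to0$. ∎

### Proof of (d)

We use a kernel bound that also appears in [JO]. The eigenfunction expansion and the inequality $|\sin n\pi y|\le n\sin\pi y$ give, for $t\le1$,

$$G_t(x,y)\le2\sin(\pi y)\sum_{n\ge1}ne^{-n^2\pi^2t/2}\le\frac{C_0}t\sin(\pi y).$$

Hence $|P_tu_s|_\infty\le C_0M_s/t$.

Fix $R,T>0$. It suffices to show that $S=\{\tau_\infty\le T,\ \sup_{t<\tau_\infty}M_t\le R\}$ has probability zero. For large $L$ put $r=4C_0R/L$. Let $N^k$ be the stochastic convolution of $\sigma(u_t)\mathbf 1_{t\le\tau_L}$ started at time $kr$.

On $S$, choose the integer $k\le T/r$ with $r\le\tau_L-kr<2r$, or $k=0$ if $\tau_L<r$. The mild equation from time $kr$ gives

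$$L\le\max\{|u_0|_\infty,\,L/4\}+2r\,b(L)+|N^k_{\tau_L}|_\infty .$$

Since $rb(L)=o(L)$, this forces $|N^k_{\tau_L}|_\infty\ge L/2$ when $L$ is large.

On each window $[kr,kr+2r)$, $(H_1)$ gives (3) with $h\equiv L$ and

$$\varepsilon_L=2rK\big(1+b(L)/L\big),$$

which tends to $0$ as $L\to\infty$. By Lemma 2 and a union bound,

$$\mathbb P(S)\le(T/r+1)\cdot2Cr\,\varepsilon_L^{p/q}\longrightarrow0.\qquad∎$$

## 7. The theorems of Joseph and Ovhal follow

Assumption 1.1 of [JO] implies the following two conditions, for some $\eta>0$ and $C_1>1$:

$$|\sigma(z)|\le Cz\big(b(z)/z\big)^{1/4-\eta}\qquad(z\ge1), \tag{8}$$

$$\int_X^{C_1X}\frac{dz}{b(z)}>\frac{32X}{b(X/32)}\qquad(X\text{ large}). \tag{9}$$

We take $\eta\le1/4$, as is implicit there. (Under (O), $\eta$ can always be decreased, since $b(z)/z\to\infty$.) They also impose a doubling condition on a majorant of $\sigma$, which we do not need.

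*The hypotheses $(H_1)$ and $(H_{1/32})$ hold.* Condition (8) gives $(H_1)$ for any $q>4$ with $1/q\ge1/4-\eta$. The left side of (9) is at most $C_1X/b(X)$. So $b(X)\le C_1b(X/32)$ for large $X$, and $(H_{1/32})$ follows.

Consequently:

- Theorem 1.1 of [JO] follows from (a), and from (b) with $Q=[a,1-a]$ and $T\le\delta$.
- Theorem 1.2 of [JO] follows from (b) and (c).
- Theorem 1.3 of [JO] follows from (b), (c) and (d), now for every $\theta>0$.

We end with two remarks on $D=(0,1)$, under (8) and (9).

*Part (d) always applies.* Put $\Phi(X)=\int_X^{32C_1X}dz/b(z)$. Applying (9) at $32X$ gives $\Phi(X)\ge1024X/b(X)\ge-1024X\Phi'(X)$ for large $X$. Hence $\Phi(X)\ge cX^{-1/1024}$. Since also $\Phi(X)\le32C_1X/b(X)$, we get $b(X)=O(X^{1+1/1024})$.

*The approximations $u^J$ never explode.* The proof of (d) applies unchanged to $u^J$, whose drift is at most $b$. Let $M^J$ be its mass. Testing the equation against $\sin\pi x$ shows that $M^J_t-b(J)t$ is a local supermartingale. It is bounded below on bounded time intervals, so it is almost surely bounded on them. Thus the mass cannot blow up, and neither can $u^J$.
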